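\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\artanh}{artanh}

\title{On the order of A-stable methods with real poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A rational approximation of the exponential is {\em A-stable} if its modulus is at most $1$ on the left half-plane. We determine asymptotically how accurate such an approximation can be when all its poles are real. In degree $s$ the largest order is $(\kappa+o(1))s$, where
$$\kappa=\max_{0<c<1}\tfrac4\pi\sqrt{1-c^2}\,\arctan c=0.5580\ldots,$$
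and a single multiple pole is enough to reach it. The same constant gives the order barrier for A-stable Runge--Kutta methods whose matrix has real eigenvalues. We also show that L-stable, singly diagonally implicit Runge--Kutta methods exist for every order.
\end{abstract}

\section{Introduction}

This paper is about rational functions $R=N/D$ with real coefficients such that
$$R(z)=e^z+O(z^{p+1})\qquad (z\to0).$$
We then say that $R$ has {\em order} at least $p$. The {\em degree} of $R$ is $\max(\deg N,\deg D)$, the fraction being in lowest terms.

\begin{definition}
The function $R$ is {\em A-stable} if $|R(z)|\le1$ whenever $\re z\le0$. It is {\em L-stable} if in addition $R(\infty)=0$. We denote by $p(s)$ the largest order of an A-stable function of degree at most $s$ whose poles are all real.
\end{definition}

Our aim is to find the rate of growth of $p(s)$. Without the restriction on the poles, stability costs nothing: the diagonal Pad\'e approximant has the largest possible order $2s$, and it is A-stable. Without the stability requirement, the answer is also classical.

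\begin{theorem}[N{\o}rsett and Wolfbrandt \cite{NW}]\label{th:NW}
The largest order of a rational function of degree $s$ with only real poles is $s+1$. It is attained with a single pole.
\end{theorem}

The two requirements are in conflict, as was shown by one of the first applications of order stars.

\begin{theorem}[Wanner, Hairer and N{\o}rsett \cite{WHN}]\label{th:WHN}
An A-stable function of degree $s$ and order $s+1$ with a single real pole exists only for $s=1,2,3,5$.
\end{theorem}

Distinct real poles were studied in \cite{BKS,Keeling}, and Orel \cite{Orel} studied the stability of real pole approximations with numerators of smaller degree. The stable choices of a single pole are tabulated for small $s$ in \cite{Burrage} and \cite[Section IV.6]{HW}. To our knowledge, the amount of order that must be given up for large $s$ has remained unknown. We prove that it is a definite proportion.

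\begin{theorem}\label{th:main}
We have
$$\lim_{s\to\infty}\frac{p(s)}s=\kappa:=\max_{0<c<1}\frac4\pi\sqrt{1-c^2}\,\arctan c=0.5580\ldots$$
Moreover, there are L-stable functions $N(z)/(1-\gamma z)^s$, with $\gamma>0$, of order $(\kappa-o(1))s$.
\end{theorem}

\subsection*{Numerical motivation}

A Runge--Kutta method with matrix $A=(a_{ij})$ and weights $(b_j)$ advances a solution of $y'=f(y)$ by
$$Z_i=y_0+h\sum_j a_{ij}f(Z_j),\qquad y_1=y_0+h\sum_jb_jf(Z_j).$$
For $f(y)=\lambda y$ we get $y_1=R(h\lambda)y_0$, where the denominator of the {\em stability function} $R$ divides $\det(I-zA)$. The method is called A-stable or L-stable if $R$ is, and its order is at most that of $R$.

The implicit methods that are cheapest to implement have real poles. If $A$ has real eigenvalues, the linear algebra in Newton's method splits into real systems of the size of the differential equation. If it has a single eigenvalue, the method is {\em singly implicit} and one matrix factorization serves for all these systems. In a {\em singly diagonally implicit} (SDIRK) method, $A$ is lower triangular with constant diagonal $\gamma>0$, so that the stages $Z_i$ can be found one at a time. We say that such a method has $r$ {\em rounds} if its stages form $r$ groups, and each stage depends only on itself and on earlier groups. The stages of a group can then be computed in parallel. The method is {\em stiffly accurate} if $y_1$ is its last stage.

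Van der Houwen, Sommeijer and Couzy \cite{HSC} obtained L-stable diagonally implicit methods of orders up to $10$ by iteration. Alamri and Ketcheson \cite{AK} found A-stable ones with few stages and orders up to $8$ by numerical search. We do not know of an earlier construction that works for every order.

\begin{theorem}\label{th:RK}
\begin{enumerate}
\item[(i)] The largest order of an A-stable Runge--Kutta method with at most $s$ stages and real eigenvalues is $(\kappa+o(1))s$. This remains true for L-stable singly implicit methods.
\item[(ii)] For every $p$ there is an L-stable, stiffly accurate SDIRK method of order at least $p$, with $p^2/2+O(p)$ stages and $(1/\kappa+o(1))p$ rounds. Every A-stable SDIRK method of order $p$ has at least $(1/\kappa-o(1))p$ rounds.
\end{enumerate}
\end{theorem}

\subsection*{Organization of the paper}

Section~\ref{sec:sub} contains the potential theory that we need. Its main point is Proposition~\ref{prop:min}, a complement to a theorem of Eremenko and Sodin which exploits the fact that the poles are real.

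The upper bound on $p(s)$ is proved in Section~\ref{sec:upper}. A-stability confines the relative error to a half-plane along the imaginary axis. In the limit this yields two inequalities, one from each side of the axis, and together they give the constant $\kappa$.

Section~\ref{sec:lower} begins with an elementary construction of order about $s/40$. We then reach $\kappa$ by solving a $\dbar$ equation, with a weight read off from the case of equality in the upper bound. Theorem~\ref{th:RK} is deduced in Section~\ref{sec:RK}.

\section{Subharmonic functions}\label{sec:sub}

\subsection{Definitions}

We write $\zeta=x+iy$. Laplacians are taken in the sense of distributions, and $dy$ also denotes length on the imaginary axis. Thus $\Delta\log|\zeta|=2\pi\delta_0$ and $\Delta|x|=2\,dy$. A function is {\em symmetric} if $u(\bar\zeta)=u(\zeta)$. Subharmonic functions are not identically $-\infty$. We use the following standard facts, see \cite[Section 4.1]{Ho1} and \cite{Ransford}.

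\begin{itemize}
\item[(F1)] A sequence $(u_n)$ of subharmonic functions on $\CC$ which is locally uniformly bounded above, and bounded below at one point, has a subsequence converging in $L^1_{\rm loc}$ to a subharmonic function $u$. Along it, $\limsup u_n\le u$ everywhere.
\item[(F2)] An inequality between subharmonic functions which holds almost everywhere holds everywhere.
\item[(F3)] If $u$ is subharmonic near a boundary point $\zeta_0$ of an open half-plane, then $u(\zeta_0)$ is the upper limit of $u$ at $\zeta_0$ from within that half-plane.
\end{itemize}

\subsection{Triples of subharmonic functions}

When three entire functions add up to zero, the two largest moduli differ by a factor of at most $2$. This motivates the following terminology. Subharmonic functions $u_0,u_1,u_2$ on $\CC$ form a {\em balanced triple} if at every point their maximum is attained at least twice. The next statement is the case of three functions of the potential-theoretic second main theorem.

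\begin{theorem}[Eremenko and Sodin \cite{ES}]\label{th:ES}
If $u_0,u_1,u_2$ is a balanced triple with maximum $u$, then $\Delta u\le\Delta u_0+\Delta u_1+\Delta u_2$.
\end{theorem}

We show that in a symmetric situation, the term $\Delta u_0$ can be dropped if it is carried by the real line.

\begin{proposition}\label{prop:min}
Let $u_0,u_1,u_2$ be a balanced triple of symmetric functions, with $u_0$ harmonic on $\CC\setminus\RR$. Then there is a subharmonic function on $\CC$ which equals $\min(u_1,u_2)$ on $\CC\setminus\RR$.
\end{proposition}

\begin{proof}
Let $u=\max(u_1,u_2)$, and put
$$\nu=\Delta(u-u_1-u_2),\qquad \lambda=\Delta(u+u_1+u_2).$$
It suffices to prove $\nu\le0$. Indeed, there is then a subharmonic $m$ with $m+u=u_1+u_2$ almost everywhere, hence everywhere, and $u\ge u_0$ is finite off $\RR$.

By Theorem~\ref{th:ES}, the positive part $\nu^+$ is carried by $\RR$. Suppose that $\nu^+\ne0$. By the differentiation theorem for Radon measures, $\nu^+$-almost every real point has the following property. There is $\theta>0$ such that the discs $B_r$ centered at this point satisfy, as $r\to0$,
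\begin{equation}\label{eq:density}
\nu(B_r)\ge\theta\lambda(B_r),\qquad \lambda(B_r)\ge\theta r,\qquad \lambda(B_r\setminus\RR)=o(\lambda(B_r)).
\end{equation}
We move one such point to the origin.

For $j=1,2$ let $w_j=u-u_j$. These functions are nonnegative, $w_1w_2=0$ almost everywhere, $\Delta w_j\ge\nu$ and $|\Delta w_j|\le\lambda$. Let $M_j(r)\geq 0$ be the mean of $w_j$ on $|\zeta|=r$. Jensen's formula reads
$$M_j(r)-M_j(r')=\int_{r'}^r\Delta w_j(B_t)\frac{dt}{2\pi t}.$$
Hence $M_j$ is increasing for small $r$, and
$$M_j(r)\ge\theta\Lambda(r),\qquad\text{where}\quad\Lambda(r)=\int_0^r\lambda(B_t)\frac{dt}{2\pi t}<\infty .$$
Since $\Lambda(r)\ge\theta r/2\pi$, there are $r_n\to0$ with $\Lambda(2r_n)\le4\Lambda(r_n)$; otherwise $\Lambda(r)$ would be $O(r^2)$. For these radii $\lambda(B_{r_n})=O(\Lambda(2r_n))=O(M_j(r_n))$.

Consider the nonnegative functions $w_j(r_n\zeta)/M_j(r_n)$ on the unit disc. Their Laplacians have bounded total variation, and their means on $|\zeta|=\rho$ lie between $1-C\log(1/\rho)$ and $1$. Along a subsequence they therefore converge, in $L^1_{\rm loc}$ and almost everywhere, to nonnegative symmetric functions $w_1^*,w_2^*$, neither of which is zero. By the last relation in \eqref{eq:density} both limits are harmonic in the upper half-disc, so both are positive there. This contradicts $w_1^*w_2^*=0$.
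\end{proof}

\section{The upper bound}\label{sec:upper}

In this section we take an infinite sequence of values of $s$ and, for each of them, an A-stable function $R$ with real poles, of degree at most $s$ and of order $p$. We assume that $p/s\to k>0$, and we prove that $k\le\kappa$. We pass to subsequences without further notice.

\subsection{Passing to the limit}

Let $L$ be the least $y>0$ with $|R(iy)e^{-iy}-1|=1/2$. Until this value is reached, the argument of $R(iy)e^{-iy}$ stays within $\pi/6$ of $0$. The argument of $R(iy)$ changes by at most $2\pi s$. Hence $L$ exists and $L\le7s$, and we may assume that $L/s\to\alpha\in[0,7]$. Put
$$G(\zeta)=1-R(L\zeta)e^{-L\zeta}.$$
Then $G$ vanishes to order $p+1$ at the origin, $|G(i)|=1/2$, and A-stability gives
\begin{equation}\label{eq:G}
\re G(iy)\ge0,\qquad |G(\zeta)|\le2e^{L|x|}\quad(x\le0).
\end{equation}

The poles $a_j$ of $R(L\zeta)$ are positive. Write $R(L\zeta)=N(\zeta)/D(\zeta)$ with
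$$D(\zeta)=\prod_j\frac{a_j-\zeta}{\sqrt{1+a_j^2}}.$$
Then $|D(i)|=1$ and $|D(\zeta)|\le(1+|\zeta|^2)^{s/2}$. We have $|N|\le|D|$ for $x\le0$. The maximum principle, applied to $N(\zeta)/D(-\zeta)$, gives
\begin{equation}\label{eq:N}
|N(\zeta)|\le|D(-\zeta)|\qquad(x\ge0).
\end{equation}
By (F1) we obtain subharmonic limits
$$\tfrac1s\log|D|\to u_0,\qquad \tfrac1s\log|Ne^{-L\zeta}|\to u_1,\qquad \tfrac1s\log|DG|\to u_2 .$$
They are symmetric, and they form a balanced triple because $DG=D-Ne^{-L\zeta}$. The function $u_0$ is harmonic off $[0,\infty)$, and $u_0(i)=0$. Let $m$ be the subharmonic function provided by Proposition~\ref{prop:min}, and set
$$v=u_2-u_0,\qquad V=m-u_0,\qquad Q(\zeta)=u_0(-\zeta)-u_0(\zeta).$$
The functions $V\le v$ are subharmonic off $[0,\infty)$, and $v$ is the limit of $\frac1s\log|G|$. By \eqref{eq:G} and (F3) we have $v(iy)\le0$ for $y\ne0$. By (F1) it follows that $v(i)=0$.

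The measures $\frac1s\sum\delta_{a_j}$ converge weakly on $[0,\infty]$. Let $\sigma$ be the restriction of the limit to $(0,\infty)$; its mass is at most $1$. Off the real line, $Q(\zeta)=\int\log\bigl|\frac{a+\zeta}{a-\zeta}\bigr|\,d\sigma(a)$. In particular, for $y\ne0$,
\begin{equation}\label{eq:P}
Q(iy)=0,\qquad \partial_xQ(iy)=2P(y),\qquad\text{where}\quad P(y)=\int\frac{a\,d\sigma(a)}{a^2+y^2}.
\end{equation}
We will express everything in terms of the bounded even function
\begin{equation}\label{eq:T}
T=\min(\alpha,\,2P-\alpha).
\end{equation}

\subsection{The imaginary axis}

The first inequality in \eqref{eq:G} allows us to reflect $v$ from either side of the axis.

\begin{lemma}\label{lem:reflect}
Let $v^\pm(\zeta)=v(\pm|x|+iy)$. Then $v^--k\log|\zeta|$ extends to a subharmonic function on $\CC$, and $v^+$ is subharmonic on $\CC\setminus\RR$.
\end{lemma}

\begin{proof}
Let $\vartheta(y)=\arg G(iy)\in[-\pi/2,\pi/2]$. This function is smooth except at the zeros of $G$, where it jumps by at most $\pi$. Let $\ell(\zeta)=\log|G(-|x|+iy)|$. It is subharmonic off the axis. By the Cauchy--Riemann equations, the part of $\Delta\ell$ on the axis is
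$$2\pi\sum_{G(iy_0)=0}n(y_0)\,\delta_{iy_0}-2\vartheta'(y)\,dy,$$
where $n(y_0)$ is the multiplicity and $\vartheta'$ is the pointwise derivative. The distributional derivative $d\vartheta$ differs from $\vartheta'dy$ by the jumps. Therefore
$$\Delta\ell+2\,d\vartheta\ \ge\ 2\pi\sum(n(y_0)-1)\delta_{iy_0}\ \ge\ 2\pi p\,\delta_0 .$$
We divide by $s$. Since $\vartheta/s\to0$ uniformly, we get $\Delta v^-\ge2\pi k\delta_0$. Away from the real line $G$ has no poles, and the same computation with the opposite sign gives $\Delta v^+\ge0$ there. By (F3), the subharmonic representatives of $v^\pm$ take the value $v(iy)$ at every point $iy\ne0$.
\end{proof}

It follows that $v(iy)\le k\log|y|+C$ for some constant $C\ge0$ and all $y\ne0$. By upper semicontinuity there is a least $Y\in(0,1]$ with $v(iY)=0$. Let $I=\{iy:0<|y|<Y\}$. In a neighborhood of $I$ we have $u_2<u_0$, so $u_1=u_0$ and $V=v$. Upper semicontinuity also gives $u_1(iY)\ge u_0(iY)$. Hence
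\begin{equation}\label{eq:tip}
V(iY)=0.
\end{equation}

Let $g\ge0$ be the Green function of the domain $\Omega=\CC\setminus\{iy:|y|\ge Y\}$, and define
$$\Psi(\zeta)=-k\,g(\zeta,0)+\frac1\pi\int_{-Y}^Yg(\zeta,iy)\,T(y)\,dy .$$
As $T$ is bounded, the integral is continuous in $\Omega$ and tends to $0$ at the boundary, including at infinity. In $\Omega$ we have $\Delta\Psi=2\pi k\delta_0-2T\,dy$.

\begin{lemma}\label{lem:compare}
For $\zeta\in\Omega$ close to $iY$ we have $V(\zeta)\le\Psi(\zeta)+O(|x|)$.
\end{lemma}

\begin{proof}
For $x\ge0$ and $\zeta\neq 0$ put
$$H_1(\zeta)=v(-x+iy)-\alpha x,\qquad H_2(\zeta)=m(\zeta)-u_0(-\zeta)+\alpha x .$$
Both functions are subharmonic for $x>0$. The first is nonpositive by \eqref{eq:G}, and the second by \eqref{eq:N} and $m\le u_1$. Off the real line, $H_2=V-Q+\alpha x$. Let $H$ be the function $\max(H_1,H_2)$, extended so as to be even in $x$. It is upper semicontinuous on $\CC\setminus\{0\}$ and equals $v$ on the axis. Since $V\le H+O(|x|)$ near $iY$, it suffices to show $H\le\Psi$.

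In a neighborhood of $I$ we have
$$H+\alpha|x|\ge v^-,\qquad H+Q(|x|+iy)-\alpha|x|\ge v^+,$$
with equality on the axis. The left-hand sides are subharmonic off the axis. By Lemma~\ref{lem:reflect} they satisfy the submean inequality on the axis as well, so they are subharmonic. In view of \eqref{eq:P}, this says that $\Delta H\ge-2\alpha\,dy$ and $\Delta H\ge-2(2P-\alpha)\,dy$ near $I$. Hence $\Delta H\ge-2T\,dy$ there, and $H-\Psi$ is subharmonic in $\Omega\setminus\{0\}$.

Next consider $H-k\log|\zeta|-C$ in the half-plane $x>0$. It is subharmonic, nonpositive on the punctured axis, bounded above at infinity, and at most $k\log(1/|\zeta|)$ near $0$. By the Phragm\'en--Lindel\"of principle it is nonpositive. Thus $H-\Psi$ is bounded above near $0$, and this singularity is removable. Since $H\le0$, the maximum principle in $\Omega$ gives $H\le\Psi$.
\end{proof}

\subsection{The endpoint of the segment}

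Near $iY$ the function $\Psi$ behaves like a square root, and \eqref{eq:tip} determines the sign of its coefficient.

\begin{proposition}\label{prop:edge}
We have $\displaystyle k\le\frac{2Y}\pi\int_0^{\pi/2}T(Y\cos\varphi)\,d\varphi$.
\end{proposition}

\begin{proof}
The M\"obius map $\xi=(Y+i\zeta)/(Y-i\zeta)$ sends $iY$ to $0$ and $\Omega$ to $\CC\setminus(-\infty,0]$. Therefore
$$g(\zeta,iy)=\log\left|\frac{\sqrt\xi+t(y)}{\sqrt\xi-t(y)}\right|,\qquad t(y)=\sqrt{\frac{Y-y}{Y+y}} .$$
The mean of this function on $|\xi|=\rho^2$ is $M(\rho/t(y))$, where $M(r)=M(1/r)$ and
$$M(r)=\frac4\pi\sum_{j\ge0}\frac{(-1)^jr^{2j+1}}{(2j+1)^2}\qquad(0<r\le1).$$
In particular $0\le M(r)\le4r/\pi$ for all $r$, and $M(r)\sim4r/\pi$ as $r\to0$. The submean inequality for $V$ in the coordinate $\xi$, together with \eqref{eq:tip} and Lemma~\ref{lem:compare}, gives
$$0\le-kM(\rho)+\frac1\pi\int_{-Y}^YM\bigl(\rho/t(y)\bigr)T(y)\,dy+O(\rho^2).$$
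We divide by $4\rho/\pi$ and let $\rho\to0$. By dominated convergence and the evenness of $T$,
$$k\le\frac1\pi\int_{-Y}^Y\frac{T(y)}{t(y)}\,dy=\frac Y\pi\int_{-Y}^Y\frac{T(y)\,dy}{\sqrt{Y^2-y^2}} .$$
It remains to substitute $y=Y\cos\varphi$.
\end{proof}

We now use $T\le2P-\alpha$ for $\varphi<\pi/4$ and $T\le\alpha$ for $\varphi>\pi/4$. The terms in $\alpha$ cancel. With $c_a=a/\sqrt{a^2+Y^2}$ we obtain
\begin{equation}\label{eq:kappa}
\begin{split}
\frac{2Y}\pi\int_0^{\pi/2}T(Y\cos\varphi)\,d\varphi
&\le\frac4\pi\int\!\!\int_0^{\pi/4}\frac{aY\,d\varphi}{a^2+Y^2\cos^2\varphi}\,d\sigma(a)\\
&=\frac4\pi\int\sqrt{1-c_a^2}\,\arctan c_a\,d\sigma(a)\ \le\ \kappa .
\end{split}
\end{equation}
This proves that $\limsup p(s)/s\le\kappa$.

\section{Lower bounds}\label{sec:lower}

Both of our constructions approximate, on the imaginary axis, the product of $e^z$ with a function that takes values in $[0,1]$ and is very flat at the origin. We start with a closed formula, in which this function is the binomial window known from maximally flat filters \cite{Herrmann}.

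\begin{proposition}\label{prop:explicit}
Let $q\ge1$, $n=40q$ and $u=z/2n$. Let $B(t)=\sum_{j<q}\binom nj t^j$, and let $F(u)$ be the Taylor polynomial of degree at most $2q-1$ of $\exp(2n(u-\artanh u))$. Then
$$R(z)=\frac{B(-u^2)F(u)}{(1-u)^{2n}}$$
is L-stable and has order at least $2q-1$.
\end{proposition}

\begin{proof}
Write $\Phi(u)=\exp(2n(u-\artanh u))$. The order follows from the identity $e^z=(1-u^2)^n\Phi(u)/(1-u)^{2n}$, and clearly $R(\infty)=0$.

Let $u$ be imaginary and $t=|u|^2$, so that $|\Phi(u)|=1$. The Taylor coefficients of $\Phi$ are dominated by those of $1/\Phi$. We estimate $F-\Phi$ if $|u|\le1/4$, and $F$ itself otherwise. In both cases
$$|F(u)|\le1+(16t)^q/\Phi(1/4)\le1+(25t)^q,$$
because $16\exp(80(\artanh\frac14-\frac14))<25$. For $j<q$, the inequality of the means gives $\binom n{j+q}/\binom nj\ge(38q)^q/(3q/2)^q>25^q$. Hence $B(t)|F(u)|\le(1+t)^n=|1-u|^{2n}$. The maximum principle completes the proof.
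\end{proof}

\subsection{The extremal profile}

To reach $\kappa$ we choose the data so that \eqref{eq:kappa} is an equality. Let $c$ attain the maximum defining $\kappa$. From now on
$$Y=\frac{\sqrt{1-c^2}}c,\qquad P(y)=\frac1{1+y^2},\qquad\alpha=P(Y/\sqrt2),$$
and $T$ is given by \eqref{eq:T}. Note that $0<T\le P$ on $[-Y,Y]$. With $\sigma=\delta_1$, the estimate \eqref{eq:kappa} holds for every positive number in place of $Y$, and it is an equality for $Y$ itself. Its left-hand side is therefore stationary at $Y$, and
\begin{equation}\label{eq:stationary}
\frac Y\pi\int_{-Y}^Y\frac{T(t)\,dt}{\sqrt{Y^2-t^2}}=\kappa,\qquad
\int_0^{\pi/2}\bigl(T(Y\cos\varphi)+Y\cos\varphi\;T'(Y\cos\varphi)\bigr)d\varphi=0 .
\end{equation}

\begin{lemma}\label{lem:profile}
Let $0<k<\kappa$. There is an even function $b\le0$, vanishing for $|y|\ge Y$, with the following properties.
\begin{enumerate}
\item[(i)] The function $\beta(y)=b(y)-k\log|y|$ is smooth on $\RR$.
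\item[(ii)] Let $H$ be the Poisson integral of $b$ in the half-plane $x>0$, and let $\omega(y)=-\partial_xH(iy)$, extended by continuity to $y=0$. Then $\omega<T$ on $[-Y,Y]$ and $\omega<P$ on $\RR$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first solve the problem with $k=\kappa$ and $\omega=T$ on $[-Y,Y]$, by the usual Cauchy integral for equilibrium problems on an interval (see \cite{ST}). Let $d\mu=dt/(\pi\sqrt{Y^2-t^2})$ on $(-Y,Y)$. For $w$ in the upper half-plane put
$$\Gamma(w)=\frac{\sqrt{w^2-Y^2}}w\int\frac{t^2T(t)}{w^2-t^2}\,d\mu(t),$$
where the root is asymptotic to $w$. Since $w\sqrt{w^2-Y^2}\int(w^2-t^2)^{-1}d\mu=1$, we have for every $\tau\in\CC$
\begin{equation}\label{eq:Gamma}
\Gamma(w)=\tau-\frac{\sqrt{w^2-Y^2}}w\int\frac{t^2T(t)-w^2\tau}{t^2-w^2}\,d\mu(t).
\end{equation}
The choice $\tau=\alpha$ and \eqref{eq:stationary} show that $\Gamma(w)+i\kappa/w$ extends holomorphically near $0$. The choice $\tau=2P(w)-\alpha$ shows that $\Gamma(w)\to T(Y)$ as $w\to\pm Y$. As $T$ is Lipschitz, $\Gamma$ is continuous up to all other real points. It is real for $|w|>Y$ on the real line, and it is $O(w^{-2})$ at infinity. For $0<|y|<Y$, the choice $\tau=T(y)$ gives
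$$\Gamma(y)=T(y)-i\frac{\sqrt{Y^2-y^2}}yJ(y),\qquad J(y)=\int\frac{S(t^2)-S(y^2)}{t^2-y^2}\,d\mu(t),$$
where $S(r)=rT(\sqrt r)=\min\bigl(\alpha r,\frac{2r}{1+r}-\alpha r\bigr)$. This function is concave, so $J$ is nonincreasing on $(0,Y]$. Moreover
$$J(Y)=\frac2\pi\int_0^{\pi/2}\Bigl(T(Y\cos\varphi)+\frac{T(Y)-T(Y\cos\varphi)}{\sin^2\varphi}\Bigr)d\varphi=0,$$
by an integration by parts and \eqref{eq:stationary}. Thus $J\ge0$.

For $x>0$ define the harmonic function $H_0(x+iy)=\re\int_\infty^{y+ix}i\Gamma(w)\,dw$. It vanishes at infinity, and $H_0-\kappa\log|\zeta|$ is real analytic near $0$. Its boundary values $b_0(y)=H_0(iy)$ and $\omega_0(y)=-\partial_xH_0(iy)$ satisfy $\Gamma=\omega_0-ib_0'$. Hence $b_0$ is even, vanishes for $|y|\ge Y$ and is nondecreasing on $(0,Y)$, so $b_0\le0$. The function $\omega_0$ is continuous on $\RR$ and equals $T$ on $[-Y,Y]$.

Now take a smooth probability density $\psi$ supported in $[1,1+\varepsilon]$, and set
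$$H(\zeta)=\frac k\kappa\int H_0(\lambda\zeta)\psi(\lambda)\,d\lambda,\qquad b(y)=H(iy).$$
Then $b$ is even and nonpositive, vanishes for $|y|\geq Y$ and satisfies (i), and $H$ is its Poisson integral. As $\varepsilon\to0$, $\omega$ tends to $(k/\kappa)T$ uniformly on $[-Y,Y]$. For small $\varepsilon$ we therefore have $\omega<T\le P$ there. For $y>Y$,
$$y^2\omega(y)=\frac1\pi\int_0^Y|b(t)|\Bigl((1-t/y)^{-2}+(1+t/y)^{-2}\Bigr)dt$$
is decreasing while $y^2P(y)$ is increasing. So $\omega<P$ everywhere.
\end{proof}

\subsection{From the profile to a rational function}

The next result completes the proof of Theorem~\ref{th:main}. Indeed, we may take $k$ rational and close to $\kappa$. The admissible values of $s$ then contain an arithmetic progression, and the exponent of the denominator can always be raised by introducing common factors.

\begin{proposition}\label{prop:dbar}
Let $0<k<\kappa$. For all large $s$ such that $ks$ is an even integer, there is an L-stable function $N(z)/(1-z/\alpha s)^{s+3}$ of order at least $ks-1$.
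\end{proposition}

We construct a smooth model with the right values on the axis, and then correct it into a holomorphic function. The use of almost holomorphic extensions for this purpose is borrowed from the $\dbar$ steepest descent method \cite{MM}.

\begin{proof}
Let $b,\beta,H,\omega$ be as in Lemma~\ref{lem:profile}, and extend $H$ so as to be even in $x$. All constants below are independent of $s$.

\medskip\noindent{\em The weight.} Put
$$W(\zeta)=H(\zeta)+\log\bigl|1+|x|+iy\bigr|,\qquad V(\zeta)=W(\zeta)-\alpha x-\log|1-\zeta| .$$
Then $\Delta W=2\pi k\delta_0+2(P-\omega)\,dy\ge0$, so $W$ is subharmonic. We also have $W\le\log(1+|\zeta|)$ and $|\nabla W|\le C/|\zeta|$. The function $H-k\log|\zeta|$ is smooth up to the axis from either side. Hence, for bounded $y$ and small $x$,
\begin{equation}\label{eq:slopes}
V(\zeta)=k\log|\zeta|+\beta(y)+O(x^2)+
\begin{cases}(\alpha-\omega(y))\,|x|&(x\le0),\\ (2P(y)-\alpha-\omega(y))\,x&(x\ge0).\end{cases}
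\end{equation}
Fix $Y<Y_1<Y_2$ with $\omega<T$ on $[-Y_2,Y_2]$. Both slopes in \eqref{eq:slopes} are positive on this interval. In particular $V>0$ near $\pm iY_1$, except on the axis.

We claim that there is a simple closed polygon $\Pi$ which meets the axis only at $\pm iY_1$, crosses it horizontally there, and otherwise lies in $\{V>0\}$. For $x<0$ we have $V=H+\alpha|x|$, and $H/|x|$ is nondecreasing in $|x|$ by Poisson's formula, since $b\le0$. So $V>0$ on the two horizontal half-lines going left from $\pm iY_1$, and $V>0$ far to the left. For $x>0$, the function $V$ is harmonic except at $1$, where it is $+\infty$, and its upper limit is nonpositive on the axis and at infinity. By the maximum principle, every component of $\{x>0,\ V>0\}$ contains $1$. This open set is thus connected, and the claim follows.

\medskip\noindent{\em The model.} Define
$$\tilde\beta(\zeta)=\sum_{j=0}^4\beta^{(j)}(y)\frac{(-ix)^j}{j!},\qquad E(\zeta)=(-i\zeta)^{ks}e^{s\tilde\beta(\zeta)} .$$
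Then $E(iy)=e^{sb(y)}$, $\dbar\tilde\beta=O(x^4)$ and $\re\tilde\beta=\beta(y)+O(x^2)$. For $Y\le|y|\le Y_2$ we have $\beta=-k\log|y|$, and therefore $E=\exp(s\,O(x^5))$. By \eqref{eq:slopes} there are $\eta,\delta>0$ such that, for $|x|\le\delta$,
\begin{equation}\label{eq:E}
\begin{aligned}
|E|&\le e^{s(V-\eta|x|)}&&\text{if }|y|\le Y_2,\\
|1-E|&\le Cs|x|^5e^{s(V-\eta|x|)}&&\text{if }Y\le|y|\le Y_2 .
\end{aligned}
\end{equation}
We take $\delta$ so small that $\Pi$ meets the strip $|x|\le2\delta$ in two horizontal segments.

Let $\chi(x)$ be a smooth cutoff supported in $(-\delta,\delta)$ and equal to $1$ on $[-\delta/2,\delta/2]$. Let $\chi_1$ be the indicator function of the interior of $\Pi$, mollified at a small fixed radius. We choose the radius so that the support of $\nabla\chi_1$ meets $\{|x|\le\delta\}$ only where $Y<|y|<Y_2$, and meets $\{|x|\ge\delta/2\}$ in a compact subset of $\{V>0\}$. Set
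$$F=\chi_1\,(1-\chi E).$$
This smooth function is supported in a fixed compact set. Since $b=0$ for $|y|\ge Y$,
\begin{equation}\label{eq:Faxis}
F(iy)=1-e^{sb(y)}\qquad\text{for all }y .
\end{equation}
We have
$$\dbar F=(1-\chi E)\,\dbar\chi_1-\chi_1E\,\dbar\chi-s\chi_1\chi E\,\dbar\tilde\beta .$$
For $|x|\le\delta/2$ the second term vanishes and the other two are estimated by \eqref{eq:E}. For $|x|\ge\delta/2$ all three are exponentially smaller than $e^{sV}$. After decreasing $\eta$ we obtain, everywhere,
\begin{equation}\label{eq:dbarF}
|\dbar F|\le Csx^4e^{s(V-\eta|x|)}\le C's^{-2}|\zeta|\,e^{sV}.
\end{equation}

\medskip\noindent{\em The correction.} Let $\Phi(\zeta)=(1-\zeta)^{s+3}e^{s\alpha\zeta}$, so that $|\Phi|e^{sV}=|1-\zeta|^3e^{sW}$. H\"ormander's theorem \cite[Theorem 4.4.2]{Ho2} states that if $\phi$ is subharmonic on $\CC$ and $\int|g|^2e^{-\phi}<\infty$, then $\dbar u=g$ has a solution with
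$$\int|u|^2e^{-\phi}(1+|\zeta|^2)^{-2}\le\int|g|^2e^{-\phi}.$$
We apply it to $g=\Phi\,\dbar F$ and $\phi=2sW+2\log|\zeta|$. By \eqref{eq:dbarF} the right-hand side is $O(s^{-4})$.

Let $\zeta\ne0$. On the disc $B$ of center $\zeta$ and radius $r=|\zeta|/2s$, the function $sW$ varies by a bounded amount. The Cauchy--Pompeiu formula gives $|u(\zeta)|\le C(r^{-1}\|u\|_{L^2(B)}+r\sup_B|g|)$, and consequently
\begin{equation}\label{eq:u}
|u(\zeta)|\le\frac Cs\,(1+|\zeta|^2)\,e^{sW(\zeta)} .
\end{equation}
The function $N_0=\Phi F-u$ is entire. By \eqref{eq:u} it is a polynomial of degree at most $s+2$. Put $R_0=N_0/(1-\zeta)^{s+3}$. From \eqref{eq:Faxis} and \eqref{eq:u} we get
$$\bigl|R_0(iy)e^{-is\alpha y}-(1-e^{sb(y)})\bigr|\le\frac Cs\,e^{sb(y)} .$$
For $s\ge C$ this implies $|R_0(iy)|\le1$, because $b\le0$. It also implies $R_0(\zeta)=e^{s\alpha\zeta}+O(\zeta^{ks})$. Both properties survive if we replace $R_0(\zeta)$ by its average with $\overline{R_0(\bar\zeta)}$, which has real coefficients. By the maximum principle, $R_0(z/\alpha s)$ is then the required function.
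\end{proof}

\section{Runge--Kutta methods}\label{sec:RK}

\subsection{The singly implicit case}

The stability function of a method with $s$ stages and real eigenvalues has degree at most $s$ and real poles. The upper bound in Theorem~\ref{th:RK}(i) thus follows from Theorem~\ref{th:main}. For the converse we use a known realization theorem (see also \cite[Section IV.13]{HW}).

\begin{theorem}[Hairer and T\"urke \cite{HT}]
Every A-stable rational function of degree $s$ and order $p\ge1$ is the stability function of a Runge--Kutta method with $s$ stages and order $p$.
\end{theorem}

In such a method $\det(I-zA)$ is the reduced denominator of the given function, since both have degree $s$. For the functions of Proposition~\ref{prop:dbar}, the matrix $A$ therefore has a single eigenvalue. This proves Theorem~\ref{th:RK}(i).

\subsection{The diagonally implicit case}

We obtain the order by the diagonal iteration of \cite{HSC}. A separate chain of stages then adjusts the stability function without affecting the order.

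\begin{proposition}\label{prop:sdirk}
Let $R=N(z)/(1-\gamma z)^s$ have order at least $p$, with $\gamma>0$, $\deg N<s$ and $s\ge p+2$. Put $q=\lceil(p+1)/2\rceil$. Then $R$ is the stability function of a stiffly accurate SDIRK method of order at least $p$, with $s$ rounds and $s+pq$ stages.
\end{proposition}

\begin{proof}
Let $t=\gamma z/(1-\gamma z)$, so that $1+t=1/(1-\gamma z)$. Then $R$ is a polynomial in $t$ of degree at most $s$, divisible by $1+t$.

The chain consists of the stages
$$U_0=y_0+h\gamma f(U_0),\qquad U_j=y_0+h\gamma\bigl(f(U_j)-f(U_{j-1})\bigr)\quad(1\le j\le s-2).$$
By induction $U_j=y_0+O(h^{j+1})$ for every smooth $f$. For the linear equation with $y_0=1$ we have $U_j-1=-(-t)^{j+1}$.

Let $(\hat a_{il})$ be the matrix of the Radau IIA method with $q$ stages, which is stiffly accurate and has order $2q-1\ge p$ \cite[Section IV.5]{HW}. Put $Z_i^{0}=U_0$, and for $1\le j\le p$ and $1\le i\le q$ define
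$$Z_i^{j}=y_0+h\sum_{l=1}^q\hat a_{il}f(Z_l^{j-1})+h\gamma\bigl(f(Z_i^{j})-f(Z_i^{j-1})\bigr).$$
By induction, $Z_i^j$ differs from the $i$-th Radau stage by $O(h^{j+1})$. Hence $\hat Z=Z_q^p$ equals $y(h)+O(h^{p+1})$. For the linear equation, $Z_i^j$ is a polynomial in $t$ of degree at most $j+1$, divisible by $1+t$. Let $\hat R$ be the polynomial corresponding to $\hat Z$.

The difference $R-\hat R$ has degree at most $s$ in $t$ and is divisible by $t^{p+1}(1+t)$. We can therefore write
$$R-\hat R=-(1+t)\sum_{j=p}^{s-2}\lambda_j(-t)^{j+1},\qquad\lambda_j\in\RR .$$
The last stage, which is also the output, is
$$y_1=\hat Z+h\gamma\bigl(f(y_1)-f(\hat Z)\bigr)+\sum_{j=p}^{s-2}\lambda_j(U_j-y_0).$$
This is an SDIRK stage, because $\hat Z-y_0$ and the $U_j-y_0$ are linear combinations of values of $hf$ at earlier stages. We have $y_1=\hat Z+O(h^{p+1})$, and the stability function is $R$ by the choice of the $\lambda_j$. The stages $U_j$ and $Z_i^j$ belong to round $j+1$, and $y_1$ to round $s$.
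\end{proof}

By Theorem~\ref{th:main}, for every $p$ we can apply this proposition to an L-stable function with $s=(1/\kappa+o(1))p$. Conversely, an SDIRK method with $r$ rounds satisfies $(A-\gamma I)^r=0$. Its stability function is then a polynomial of degree at most $r$ in $t$, so its order is at most $p(r)$ if it is A-stable. This proves Theorem~\ref{th:RK}(ii). Proposition~\ref{prop:explicit} gives fully explicit coefficients, at the price of about $40p$ rounds.

\section{Conclusion}

With real poles, A-stability lowers the attainable order from $s+1$ to about $0.558\,s$. To first order nothing is gained by using distinct poles, and nothing is lost by asking for L-stability.

Our proof gives no estimate for $p(s)-\kappa s$. Theorem~\ref{th:WHN} shows that this difference matters for small degrees, and its order of magnitude remains to be found. The methods of Proposition~\ref{prop:sdirk} have asymptotically the fewest possible rounds, but we have not tried to minimize their total number of stages or the size of their coefficients.

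\end{document}
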